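\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\tnn{\mathrm{tnn}}
\def\Mes{\mathit{Meas}}
\def\wind{\mathit{wind}}

\title{Greedy minors, Grassmann cells, and networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Postnikov's theorem that the boundary measurements of
planar directed networks fill the totally nonnegative Grassmannian and
parametrize its cells. The proof removes one box of a Young diagram at a time.
It follows only the minors of certain greedy bases, which the removal merely
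rescales. We also find the image of the networks on a fixed graph, without
using plabic graphs or their moves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subspace of $\R^n$ is {\it totally nonnegative\/} if it has a basis matrix
with no negative maximal minor. The $k$-dimensional subspaces of this kind form
the set $Gr_{kn}^\tnn$, which splits into {\it cells\/} according to which
minors vanish. Postnikov~\cite{P} proved that $Gr_{kn}^\tnn$ is the set of {\it
boundary measurements\/} of planar directed networks, and that each cell is
parametrized by the networks on one graph, read off from a {\it Le-diagram}.
The two directions of the parametrization are subtraction-free. We give a
self-contained proof of these results \cite[Theorems~4.8, 4.11, and~6.5]{P}.

The hard part is to find a network for a given point. The usual method, which
goes back to Whitney~\cite{Wh}, is to simplify the matrix by an elimination
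step and to use induction. The step involves a subtraction, so one has to prove
that all minors stay nonnegative. Postnikov does this with his lemma on tails
\cite[Section~8]{P}. The shortest proof known to us is Lam's
\cite[Section~7]{La}. It selects a {\it bridge\/} with the help of a bounded
affine permutation, and shows by an induction on Pl\"ucker relations that the
bridge can be removed; see also~\cite{AH}. For rectangular matrices, Goodearl,
Launois, and Lenagan~\cite{GLL} prove the corresponding statement for Cauchon's
algorithm~\cite{C}.

We use Cauchon's step, but we do not have to prove any such statement. For each
interval in $\{1,\dots,n\}$, read the columns of the matrix with that interval
reversed, and keep each column that is independent of the earlier ones. We call
the resulting determinants {\it greedy minors}. The subtraction in the
elimination step is invisible to them, because a greedy basis and its minor do
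not change when a column is altered by a multiple of an earlier one. So we run
the induction on the hypothesis that the greedy minors are positive. One sign
count shows that this hypothesis forces the Le-property. The argument uses only
row and column operations. It needs no Pl\"ucker relations, Lindstr\"om lemma,
or permutations, and it gives the inverse map by Laurent monomials.

The greedy minors themselves are not new. Talaska~\cite{T2} used these
lexicographically extremal minors to write monomial formulas for the inverse
map, taking Postnikov's theorem as known. Tests for positivity with few minors
were given by Launois--Lenagan~\cite{LL} and Kodama--Williams~\cite{KW}, and
Marsh--Rietsch~\cite{MR} recover the parameters of cells in flag varieties from
chamber minors. Our contribution is the pair of Lemmas~\ref{lem:zero}
and~\ref{lem:inherit}, which make the greedy minors a proof of the theorem.

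General networks may have directed cycles. The nonnegativity of their minors
has proofs by Talaska~\cite{T1} and, in terms of matchings, by
Speyer~\cite{S}. We obtain it by gluing pairs of adjacent boundary vertices.
This operation appears in \cite{AH, La, AG}, and an induction for the
individual measurements appears in~\cite{GSV}. We observe that gluing is a
composition of three evident operations on Le-diagrams. It follows at once that
the networks on a fixed graph cover a whole cell, and that they parametrize it
when the graph has as few faces as possible. In~\cite{P} the covering statement
(Theorem~4.10 there) rests on the theory of plabic graphs in Sections~9--16. It
needs a mild hypothesis; see Example~\ref{ex:saddle}. The results of~\cite{P}
on moves, on the combinatorial recognition of reduced graphs, and on closures
of cells are outside the scope of this paper.

\medskip
We write $[a,b]=\{a,a+1,\dots,b\}$ and $[n]=[1,n]$, and we abbreviate
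$(J\setminus\{i\})\cup\{j\}$ to $J-i+j$.

\section{Grassmannian}
\label{sec:Gr}

In this section we fix notation.

\subsection{Echelon form}
A point of the Grassmannian $Gr_{kn}$ is a real $k\times n$-matrix $A$ of rank
$k$, up to row operations. Let $v_1,\dots,v_n$ be the columns of $A$, let $F_a$
be the span of $v_1,\dots,v_a$, and let $\Delta_J(A)$ be the maximal minor in
the column set $J$. Call $J$ a {\it base\/} if $\Delta_J(A)\ne0$.

Given a base $I=\{i_1<\dots<i_k\}$, we can normalize $A$ so that $v_{i_p}$ is
the coordinate vector $e_p$ for all $p$. The remaining entries are then
\begin{equation}
\label{eq:entries}
a_{pj}=(-1)^{m}M_{i_p,j},\qquad\text{where } M_{ij}=\Delta_{I-i+j}(A)
\end{equation}
and $m$ counts the elements of $I$ strictly between $i_p$ and $j$. In
particular, the ratios $\Delta_{I-i+j}/\Delta_I$ determine the point.

The {\it pivots\/} of $A$ are the indices $i$ with $v_i\notin F_{i-1}$.
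Normalizing with respect to the set $I$ of pivots gives the {\it echelon form},
in which $M_{ij}=0$ for $j<i$. The pairs $(i,j)$ with $i\in I$, $j\notin I$,
$i<j$ are the boxes of a Young diagram $\lambda$ inside the
$k\times(n-k)$-rectangle. Its rows are labelled by $I$ from top to bottom, and
its columns by $[n]\setminus I$ from right to left. The {\it Schubert cell\/}
$\Omega_\lambda$ is the set of echelon matrices with pivot set $I$. Thus a
point $A\in\Omega_\lambda$ is the same as a filling $M$ of $\lambda$ by
arbitrary real numbers.

\subsection{Cells}
A point lies in $Gr_{kn}^\tnn$ if its echelon form has nonnegative maximal
minors. A {\it cell\/} is a class of points of $Gr_{kn}^\tnn$ having the same
bases. We use the ratios of the nonzero minors as coordinates on a cell.

A {\it subtraction-free expression\/} is a quotient of two nonzero polynomials
with nonnegative integer coefficients. A map between cells, orthants
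$\R_{>0}^d$, or products of these is {\it subtraction-free\/} if it is given by
such expressions. A {\it subtraction-free parametrization\/} of a cell is a
bijection from an orthant onto the cell which is subtraction-free in both
directions. In particular, it is a homeomorphism.

\subsection{Symmetry}
\label{ssec:sym}
The matrices $(v_2,\dots,v_n,(-1)^{k-1}v_1)$ and $(v_n,\dots,v_1)$ have the
same maximal minors as $A$, up to relabelling and a common sign. So rotations
and reflections of $[n]$ act on $Gr_{kn}^\tnn$ by permuting the coordinates,
and they carry cells to cells.

\section{Planar networks}

In this section we recall the boundary measurement map of~\cite{P} and state
the results on general networks.

Let $G$ be a directed graph drawn in a disk, with {\it boundary vertices\/}
$b_1,\dots,b_n$ in clockwise order on the circle. Loops and multiple edges are
allowed. Each boundary vertex is declared a source or a sink, and $I$ denotes
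the set of labels of the $k$ sources. A {\it network\/} $N$ on $G$ is a choice
of edge weights $x_e$, which for now are formal variables. For $i\in I$ and
$j\notin I$, put
$$
M_{ij}=\sum_{P\,:\,b_i\to b_j}(-1)^{\wind(P)}\prod_{e\in P}x_e .
$$
The sum is over all directed paths, which may repeat edges. The {\it winding
index\/} $\wind(P)$ is the signed number of full turns of the tangent vector
along $P$, with the corners smoothed. It is normalized to vanish on paths
without self-intersections.

Let $A(N)$ be the matrix built from these power series by~\eqref{eq:entries}.
By Theorem~\ref{th:graph}(1) below, we can evaluate it at any positive weights.
This gives a point $\Mes(N)\in Gr_{kn}$ and a map $\Mes_G$ on the space of
positive weights. Since $\Mes(N)$ is characterized by
$\Delta_{I-i+j}/\Delta_I=M_{ij}$, the map $\Mes$ commutes with the symmetries
of Section~\ref{ssec:sym}.

\begin{theorem}
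\label{th:image}
The points $\Mes(N)$, for all positively weighted networks with $k$ sources and
$n-k$ sinks, form exactly the set $Gr_{kn}^\tnn$.
\end{theorem}

One inclusion is Theorem~\ref{th:graph}(1), and the other is part of
Theorem~\ref{th:Le}.

An internal vertex is a {\it saddle\/} if its incoming edges are not
consecutive in the cyclic order around it. A {\it gauge transformation\/} at an
internal vertex multiplies the outgoing weights by a positive number and
divides the incoming weights by the same number. It does not change $\Mes(N)$.
The {\it faces\/} of $G$ are the regions into which it cuts the disk.

\begin{theorem}
\label{th:graph}
Let $G$ be a planar directed graph with $f$ faces.
\begin{enumerate}
\item Each maximal minor of $A(N)$ is zero or sums to a subtraction-free
expression in the $x_e$. Hence the image of $\Mes_G$ lies in a single cell $S$.
\item If $G$ has no saddles, then $\Mes_G$ maps onto $S$ and has a
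subtraction-free right inverse.
\item If $G$ has no saddles, then $\dim S\le f-1$. Equality holds if and only
if $\Mes_G$ induces a subtraction-free parametrization of $S$ by the weights
modulo gauge transformations. Every cell has a graph attaining equality.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:glue}.

\begin{example}
\label{ex:saddle}
Join one internal vertex to the sources $b_1,b_3$ and the sinks $b_2,b_4$. All
six minors are positive, since $\Delta_{24}=M_{12}M_{34}+M_{14}M_{32}$. But
$M_{12}M_{34}=M_{14}M_{32}$ for all weights, so the image is a hypersurface in
the top cell of $Gr_{24}^\tnn$. Thus the hypothesis in (2), which is not stated
in \cite[Theorem~4.10]{P}, cannot be dropped. It holds for the perfect networks
for which that theorem is proved in \cite[Corollary~16.5]{P}.
\end{example}

\section{Le-diagrams}

In this section we state the central result, the parametrization of the cells.

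A {\it Le-tableau\/} is a filling $T$ of $\lambda$ by nonnegative numbers in
which no zero has both a nonzero entry above it in its column and a nonzero
entry to its left in its row. The boxes with nonzero entries are the {\it
dots}. The shape $\lambda$ together with the set of dots is the {\it
Le-diagram\/} $D$ of $T$, and $|D|$ is the number of dots.

The network $N_T$ has a source $b_i$ at the right end of each row $i$, a sink
$b_j$ at the bottom of each column $j$, and an internal vertex at each dot. The
dot in box $(i,j)$ receives an edge of weight $T_{ij}$ from the nearest vertex
to its right. It sends an edge of weight $1$ to the nearest vertex below it.
The Le-property says that no two edges cross. This network has no cycles and no
saddles, and all its paths have winding index $0$.

A path from $b_i$ to $b_j$ can exist only if $i<j$. So the matrix
$A(T):=A(N_T)$ lies in $\Omega_\lambda$. A dot at $(i,j)$ gives such a path,
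and such a path needs a dot in row $i$ and a dot in column $j$. Hence
\begin{equation}
\label{eq:zero}
\text{a row or column of $T$ vanishes if and only if that of $M$ does.}
\end{equation}

\begin{theorem}
\label{th:Le}
Let $D$ be a Le-diagram of shape $\lambda$. The map $T\mapsto A(T)$, on the
tableaux with diagram $D$, is a subtraction-free parametrization of a cell
$S_D\subset\Omega_\lambda$ of dimension $|D|$. The ratios $\Delta_J/\Delta_I$
are polynomials in the nonzero entries of $T$ with nonnegative integer
coefficients, and these entries are Laurent monomials in the ratios. The map
$D\mapsto S_D$ is a bijection between the Le-diagrams inside the
$k\times(n-k)$-rectangle and the cells of $Gr_{kn}^\tnn$.
\end{theorem}

The proof is in Section~\ref{sec:greedy}. By rotating the labels, we also get a
polynomial parametrization of each cell by an acyclic graph whose sources are
the pivots for any given order $i,\dots,n,1,\dots,i-1$. This is
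\cite[Theorem~4.11]{P}.

\section{Removing a corner}
\label{sec:corner}

In this section we describe the elimination step, for an arbitrary real matrix
$A\in\Omega_\lambda$.

Suppose that $\lambda$ is nonempty. It has a {\it corner}, that is, a box
$(c,c+1)$. Removing the corner leaves a diagram $\lambda'$ with pivot set $sI$,
where $s$ is the transposition of $c$ and $c+1$. Let $v_c=e_r$, and put
$$
t=M_{c,c+1}=a_{r,c+1},\qquad u=tv_c-v_{c+1}\in F_{c-1}.
$$
Form the matrix $\tilde A$ by replacing the pair of columns $(v_c,v_{c+1})$
with
$$
(u,v_{c+1})\quad\text{if } t\ne0,\qquad\qquad (u,v_c)\quad\text{if } t=0.
$$
Its pivot set is $sI$. Let $A'\in\Omega_{\lambda'}$ be its echelon form, and
let $M'$ be the corresponding filling. In the subscripts of $M'$, the boxes
keep the names they have in $\lambda$, and entries outside the diagram are
zero.

If $t=0$, then $A'=\tilde A$ and $M'$ is the restriction of $M$. If $t\ne0$, we
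get $A'$ from $\tilde A$ by dividing row $r$ by $t$ and using it to clear the
rest of column $c+1$. This divides all maximal minors by $t$, and it gives
\begin{equation}
\label{eq:M}
M_{i,c+1}=M'_{i,c+1},\qquad M_{cj}=tM'_{cj},\qquad
M_{ij}=M'_{ij}+M'_{i,c+1}M'_{cj}
\end{equation}
for $i\ne c$ and $j\ne c+1$. (To check the signs, note that the sign of
$a_{pj}$ in~\eqref{eq:entries} is $(-1)^{d-p}$, where $d$ is the number of
pivots before $j$.) In both cases $A$ is determined by $A'$ and $t$.

Call the corner {\it admissible\/} if $t\ne0$, or if its row or its column in
$M$ vanishes.

\begin{lemma}
\label{lem:minors}
If $t\ne0$, then
$$
\Delta_J(A)=
\begin{cases}
t\,\Delta_J(A')&\text{if } c\notin J,\\
\Delta_J(A')&\text{if } c\in J \text{ and } c+1\in J,\\
\Delta_J(A')+\Delta_{sJ}(A')&\text{if } c\in J \text{ and } c+1\notin J.
\end{cases}
$$
If $t=0$ and the corner is admissible, then $\Delta_J(A)=\Delta_{sJ}(A')$.
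\end{lemma}

\begin{proof}
For $t\ne0$, substitute $v_c=(u+v_{c+1})/t$ and use
$\Delta_J(\tilde A)=t\Delta_J(A')$. For $t=0$, the pair $(v_c,v_{c+1})$ becomes
$(-v_{c+1},v_c)$. So $\Delta_J(A)=\Delta_{sJ}(A')$, except for a change of sign
when $c\notin J$ and $c+1\in J$. In that case the submatrix of $A$ has a zero
row or a zero column, and both sides vanish.
\end{proof}

\begin{lemma}
\label{lem:net}
Let $T$ be a Le-tableau with restriction $T'$ to $\lambda'$, and let $A=A(T)$.
Then $t$ is the corner entry of $T$, the corner is admissible, and $A'=A(T')$.
\end{lemma}

\begin{proof}
The only possible path from $b_c$ to $b_{c+1}$ turns at the corner, so
$t=T_{c,c+1}$. If $t=0$, the Le-property says that the row or the column of the
corner has no dots. Then the corner is admissible by~\eqref{eq:zero}, and $N_T$
and $N_{T'}$ have the same paths.

Let $t>0$. We get $N_{T'}$ by deleting the corner dot and its two edges to the
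boundary, and letting its other edges end on the boundary. Sort the paths of
$N_T$ according to whether they visit this dot. This shows that the
measurements of $N_T$ and $N_{T'}$ are related by~\eqref{eq:M}.
\end{proof}

\section{Greedy minors}
\label{sec:greedy}

In this section we prove Theorem~\ref{th:Le}.

\begin{definition}
Let $A\in\Omega_\lambda$ and $1\le a\le b\le n$. Scan the columns in the order
$$
1,\dots,a-1,\qquad b,b-1,\dots,a,\qquad b+1,\dots,n,
$$
and keep each column that is not in the span of those scanned before it. The
kept columns form the {\it greedy base\/} $J_{ab}$. The {\it greedy minor\/} is
$P_{ab}=\Delta_{J_{ab}}(A)$.
\end{definition}

The greedy minors are nonzero, and the greedy bases depend only on the set of
all bases of $A$. We have $J_{aa}=I$, and for $a<b$
\begin{equation}
\label{eq:shrink}
J_{ab}=J_{a+1,b}\ \text{ if } a\notin I,\qquad\qquad
J_{ab}=J_{a,b-1}\ \text{ if } b\in I.
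\end{equation}
Indeed, in the first case $v_a\in F_{a-1}$ is discarded in both scans. In the
second case $v_b\notin F_{b-1}$ is kept in both scans and does not affect the
choice among $v_1,\dots,v_{b-1}$.

\begin{example}
Let $n=4$ and $I=\{1,2\}$. The tableau with positive entries $T_{23}=t$,
$T_{13}=x$, $T_{24}=y$, $T_{14}=z$ has
$$
A(T)=\begin{pmatrix}1&0&-x&-x(y+z)\\0&1&t&ty\end{pmatrix}.
$$
The greedy minors are $\Delta_{12}=1$, $\Delta_{13}=t$, $\Delta_{23}=x$,
$\Delta_{14}=ty$, and $\Delta_{34}=txz$. The minor $\Delta_{24}=x(y+z)$ is not
greedy. For a point of this Schubert cell with $M_{23}=0$ and
$M_{13},M_{24}>0$, we get $P_{14}=\Delta_{34}=-M_{13}M_{24}<0$. The next lemma
extends this observation.
\end{example}

We keep the notation of Section~\ref{sec:corner}.

\begin{lemma}
\label{lem:zero}
If the greedy minors of $A$ are positive, then the corner is admissible.
\end{lemma}

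\begin{proof}
Suppose that $t=0$ but neither the column nor the row of the corner vanishes.
Let $i$ be minimal with $v_{c+1}\in F_i$, and let $j>c$ be minimal with
$a_{rj}\ne0$. Then $i\in I$, $j\notin I$, and $i<c<c+1<j$. Put
$$
X=F_{i-1}+\langle v_{c+1},\dots,v_{j-1}\rangle .
$$
We have $v_i\in X$ by the choice of $i$. We have $v_j\notin X$, because the
$r$th coordinate vanishes on $X$.

Consider the four scans with $a\in\{i,i+1\}$ and $b\in\{j-1,j\}$. The columns
in $[1,a-1]\cup[c+1,j-1]$ span $X$. They are scanned before all other columns,
except for $v_j$ when $b=j$. Since $v_j\notin X$, those of them that are kept
form a basis $B_a$ of $X$ which does not depend on $b$. The other kept columns
are chosen greedily modulo $X$. Since $v_i\in X$, they form a set
$C_b\subset[i+1,c]\cup[j,n]$ which does not depend on $a$. Putting the columns
of $B_a$ before those of $C_b$, we get
$$
P_{ab}=(-1)^{p_aq_b}\det(B_a,C_b),\qquad
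p_a=|B_a\cap[c+1,j-1]|,\quad q_b=|C_b\cap[i+1,c]|.
$$
As $B_i$ and $B_{i+1}$ are bases of the same space, the ratio
$\det(B_{i+1},C_b)/\det(B_i,C_b)$ does not depend on $b$. So the product of the
four determinants is positive.

The sets $B_i$ and $B_{i+1}$ have the same size and agree below $i$, and only
the second contains $i$. Thus $p_i=p_{i+1}+1$. The sets $C_{j-1}$ and $C_j$
have the same size and agree above $j$, and only the second contains $j$. Thus
$q_{j-1}=q_j+1$. The product of the four greedy minors therefore has the sign
$$
(-1)^{(p_i+p_{i+1})(q_{j-1}+q_j)}=-1,
$$
a contradiction.
\end{proof}

\begin{lemma}
\label{lem:inherit}
Suppose that the corner is admissible. Then each greedy minor of $A'$ equals a
greedy minor of $A$, possibly divided by $t$ when $t\ne0$. These formulas, and
the greedy bases of $A'$, are determined by the greedy bases of $A$.
\end{lemma}

\begin{proof}
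The greedy bases of $A$ tell us whether $t$ vanishes, since
\begin{equation}
\label{eq:t}
J_{c,c+1}=I\ \text{ if } t=0,\qquad\qquad
J_{c,c+1}=sI\ \text{ and }\ P_{c,c+1}=t\ \text{ if } t\ne0.
\end{equation}
In $A'$, the index $c+1$ is a pivot and $c$ is not. By~\eqref{eq:shrink}, it
suffices to treat intervals $[a,b]$ that contain both $c$ and $c+1$, or
neither. These two columns are then scanned consecutively. Let $J=J_{ab}(A)$.
The matrices $A'$ and $\tilde A$ have the same greedy bases.

Let $t=0$. Either $v_{c+1}=0$, or $v_c$ is outside the span of all other
columns. The place of such a column in the scan is irrelevant. So
$J_{ab}(A')=sJ$, and $P_{ab}(A')=P_{ab}(A)$ by Lemma~\ref{lem:minors}.

Let $t\ne0$, and let $[a,b]$ contain both indices. Then $v_{c+1}$ is scanned
before $v_c$, so $u\equiv tv_c$ modulo the columns scanned earlier. Thus
$J_{ab}(A')=J$, and $\Delta_J(\tilde A)$ is $tP_{ab}(A)$ if $c\in J$ and
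$P_{ab}(A)$ otherwise.

Let $t\ne0$, and let $[a,b]$ contain neither index. The columns scanned before
this pair span $F_{c-1}$. Modulo $F_{c-1}$, the pair is $(v_c,tv_c)$ in $A$ and
$(0,tv_c)$ in $\tilde A$. Thus $J_{ab}(A')=sJ$ and
$\Delta_{sJ}(\tilde A)=tP_{ab}(A)$.

In the last two cases, divide by $t$ to pass from $\tilde A$ to $A'$.
\end{proof}

\begin{proposition}
\label{prop:main}
\begin{enumerate}
\item For a fixed Le-diagram, each maximal minor of $A(T)$ is a polynomial in
the nonzero entries of $T$ with nonnegative integer coefficients.
\item If the greedy minors of $A\in\Omega_\lambda$ are positive, then $A=A(T)$
for a unique Le-tableau $T$. Its nonzero entries are Laurent monomials in the
greedy minors. These monomials, and the diagram of $T$, are determined by the
greedy bases of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the number of boxes. For empty $\lambda$, the set
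$\Omega_\lambda$ is one point, whose only nonzero minor is $\Delta_I=1$.
Otherwise remove the top corner. Part (1) follows from Lemmas~\ref{lem:minors}
and~\ref{lem:net}.

In (2), we have $t\ge0$ by~\eqref{eq:t}, and the corner is admissible by
Lemma~\ref{lem:zero}. By Lemma~\ref{lem:inherit}, the greedy minors of $A'$ are
positive. Hence $A'=A(T')$ for a unique Le-tableau $T'$. Extend $T'$ to $T$ by
writing $t$ in the corner. If $t=0$, the row or the column of the corner
vanishes in $M'$, and hence in $T'$ by~\eqref{eq:zero}. So $T$ is a Le-tableau.

By Lemma~\ref{lem:net}, the matrices $A(T)$ and $A$ give the same pair
$(A',t)$, so they are equal. The same lemma shows that $T$ is unique. The
remaining claims follow from~\eqref{eq:t}, Lemma~\ref{lem:inherit}, and the
same claims for $A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Le}]
A polynomial with nonnegative coefficients is either zero or positive on the
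whole orthant. So, by Proposition~\ref{prop:main}(1), the tableaux with diagram
$D$ are mapped into a single cell $S_D\subset\Omega_\lambda$.

Conversely, the points of any cell have positive greedy minors, and they all
have the same shape and the same greedy bases. By
Proposition~\ref{prop:main}(2), each of them comes from a unique tableau. These
tableaux have the same diagram, and their entries are given by the same Laurent
monomials. So the cell is $S_D$ for exactly one $D$, and the map onto it is a
bijection with the required inverse.
\end{proof}

\begin{remark}
By~\eqref{eq:shrink}, every greedy minor equals $1$ or $P_{ij}$ for a box
$(i,j)$. We have therefore shown that $A\in\Omega_\lambda$ is totally
nonnegative if and only if $P_{ij}>0$ for all boxes $(i,j)$ of $\lambda$.
\end{remark}

\section{Cutting and gluing}
\label{sec:glue}

In this section we prove Theorem~\ref{th:graph} by cutting the edges of a graph
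one at a time.

\begin{lemma}
\label{lem:glue}
Let $N'$ be a network whose boundary vertices have degree one, with a source
$b_1$ and a sink $b_n$. Form $N$ by adding an edge of weight $z$ from $b_n$ to
$b_1$ along the circle, and making these two vertices internal. For every
$(k-1)$-subset $K\subset[2,n-1]$,
$$
\Delta_K(A(N))=\frac{\Delta_{K+1}+z\,\Delta_{K+n}}{1+zM_{1n}},
$$
where the minors and the measurement on the right belong to $N'$.
\end{lemma}

\begin{proof}
Draw $N'$ below a horizontal line, with $b_n,b_1,\dots,b_{n-1}$ on the line
from left to right and the edges meeting it vertically. The tangent vector of a
path $P$ rotates through $\pm\pi+2\pi\,\wind(P)$, with the plus sign if $P$
ends to the right of its start. Draw the new edge as an arc above the line. It
rotates through $-\pi$.

A path of $N$ from $b_i$ to $b_j$ that uses the new edge $m\ge1$ times breaks
into paths of $N'$: one from $b_i$ to $b_n$, then $m-1$ from $b_1$ to $b_n$,
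and one from $b_1$ to $b_j$. Let $W$ be the sum of their winding indices. The
total rotation is $2\pi W-(2m-1)\pi$. So the winding index is $W-m$ if $i<j$,
and $W-m+1$ if $i>j$. Summing over $m$, we find that the measurement of $N$ is
$$
M_{ij}+\varepsilon\,\frac{zM_{in}M_{1j}}{1+zM_{1n}},\qquad
\varepsilon=\operatorname{sign}(i-j).
$$
The three-term Pl\"ucker relation for the indices $1,i,j,n$ reads
$$
\Delta_{I-1-i+j+n}=M_{1n}M_{ij}+\varepsilon M_{in}M_{1j}.
$$
This proves the lemma for $K=I-1-i+j$, and it is clear for $K=I-1$.

The numerator in the lemma is the determinant of $w=v_1+(-1)^{k-1}zv_n$ and the
columns in $K$. So the right-hand sides are the maximal minors of
$v_2,\dots,v_{n-1}$ modulo $w$, in a suitable basis. By~\eqref{eq:entries}, all
of these minors are determined by the ones we have checked.
\end{proof}

Call a subtraction-free map {\it split\/} if it has a subtraction-free right
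inverse. Split maps are onto, and a composition of split maps is split.

\begin{lemma}
\label{lem:split}
Let $S$ be a cell with a base that contains $1$ and not $n$. Then the formula
$(\Delta_{K+1}+z\Delta_{K+n})_{K\subset[2,n-1]}$ defines a split map from
$S\times\R_{>0}$ onto a cell of $Gr_{k-1,n-2}^\tnn$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:Le}, we may use tableaux as coordinates on cells. Consider
three operations on a cell $S_D$.

(a) Suppose that some base contains $1$, so that $1$ is a pivot. Keep only the
minors $\Delta_J$ with $1\in J$. This deletes the first row and column of
$A(T)$, that is, the top row of $T$.

(b) Suppose that some base avoids $n$, so that $n$ is not a pivot. Keep only
the minors with $n\notin J$. This deletes the last column of $A(T)$, that is,
the left column of $T$.

Both operations are split maps onto cells, since we can restore the deleted
dots with entries $1$. By Section~\ref{ssec:sym}, the same holds with any index
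in place of $1$ or $n$.

(c) Suppose that both conditions hold. For $y>0$, add $(-1)^{k-1}yv_1$ to
$v_n$. This adds $y\Delta_{K+1}$ to $\Delta_{K+n}$ and changes no other minor.
In the filling $M$, it just adds $y$ to $M_{1n}$. Now $(1,n)$ is the top left
box, and a dot there never violates the Le-property. The only path through such
a dot is the hook from $b_1$ to $b_n$. Its weight is $hT_{1n}$, where $h$ is
the product of the other nonzero entries in the top row. So the operation adds
$y/h$ to $T_{1n}$. It maps $S_D\times\R_{>0}$ to the cell of $D\cup\{(1,n)\}$.
This map is split: take $y=hT_{1n}$ if $(1,n)$ is not a dot of $D$, and
$y=hT_{1n}/2$ if it is.

The map in the lemma is (c) with $y=1/z$, followed by (a) at the index $n$ and
(b) at the index $1$. The last two apply because, after (c), some base contains
$n$ and not $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graph}]
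Push each boundary vertex into the disk, and join it to the circle by a new
edge. This creates no saddles. Giving the new edges weight $1$ recovers the old
measurements, and any other weights can be absorbed into the old edges. So in
(1) and (2) we may assume that each boundary vertex has a single edge, called a
{\it leg}, which leads to an internal vertex. The other edges are {\it inner}.

{\it Stars.} Suppose first that there are no inner edges and no saddles. Then
$G$ is a disjoint union of stars, and we ignore isolated vertices. For a single
star with leg weights $x_1,\dots,x_n$, we may assume that $I=[k]$ and $0<k<n$,
since otherwise the Grassmannian is a point. The matrix of the $M_{ij}=x_ix_j$
has rank one. So the nonzero minors of $A(N)$ are $\Delta_I=1$ and the
$x_ix_j$. At any point of the cell with these bases, the $M_{ij}$ are positive
and form a matrix of rank one. A right inverse is $x_i=M_{in}/M_{1n}$ for
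$i\le k$ and $x_j=M_{1j}$ for $j>k$.

If there are several stars, one of them has consecutive legs. After a rotation,
$A(N)$ is block diagonal, and its nonzero minors are products of minors of the
two blocks. Every point of its cell has the same block form, with blocks in the
same two cells. So (1) and (2) follow by induction on the number of stars.

{\it Inner edges.} If there are inner edges, then one of them, $e$, can be
reached from the circle by an arc that meets nothing else in $G$. (Follow any
generic arc until it first meets an inner edge. If it has crossed legs, reroute
its beginning alongside the last leg crossed.) Cut the disk along this arc and
through $e$. The new graph $G'$ has one inner edge fewer, and the same cyclic
order of edges at each internal vertex. The edge $e$ has become two legs, with
weights $x'$ and $x''$, at adjacent boundary vertices. By symmetry we may label
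these as a source $b_1$ and a sink $b_n$.

Gluing as in Lemma~\ref{lem:glue} gives back $G$, with $x_e=x'zx''$. Setting
$z=x''=1$ in that lemma, we see that (1) for $G'$ implies (1) for $G$. By
Lemma~\ref{lem:split}, (2) for $G'$ implies (2) for $G$. By induction, (1) and
(2) hold for all graphs without saddles.

{\it Saddles.} The same induction gives (1) for all graphs, once we have it for
a star whose center is a saddle. The minors of a star are
$\Delta_J=c_J\prod x_m$, where $m$ runs over the symmetric difference of $I$
and $J$. The integers $c_J$ are the minors of the matrix with all $M_{ij}=1$,
and we need $c_J\ge0$. Following \cite[Lemma~9.1]{P}, replace the center by a
directed cycle with one vertex for each leg, and give its $n$ edges the weight
$z$. This graph has no saddles. Each extra trip around the cycle changes the
winding index by one, so its measurements are $x_ix_jz^{l}/(1+z^n)$, where $l$
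depends on $i$ and $j$. They all equal $1$ when $z=1$ and all $x_m=\sqrt2$.
Hence $c_J\ge0$.

{\it Part\/} (3). Contract the circle to one vertex, and choose a maximal
forest in the resulting graph on the sphere. By Euler's formula, exactly $f-1$
edges lie outside the forest. Each gauge class has a unique representative with
weight $1$ on the forest, and its other weights are Laurent monomials in the
$x_e$. So $\Mes_G$ induces a map $\mu:\R_{>0}^{f-1}\to S$, which by (2) has a
subtraction-free right inverse $\sigma$.

Identify $S$ with an orthant by Theorem~\ref{th:Le}. Since $\mu\sigma$ is the
identity, the differential of $\sigma$ is injective, and $\dim S\le f-1$. If
equality holds, then the image of $\sigma$ is open. The rational map
$\sigma\mu$ is the identity on this open set, and hence everywhere. So $\mu$ is
a subtraction-free parametrization. Conversely, a parametrization forces
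equality of dimensions. Finally, for the graph of a Le-diagram $D$, the
vertical edges form a maximal forest, so $f-1=|D|=\dim S_D$.
\end{proof}

\end{document}
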